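\documentclass[12pt,a4paper]{article}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plain]{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\diff}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\artanh}{artanh}

\title{\large\bfseries A VOLUME LAW FOR THE ENTANGLEMENT ENTROPY\\ OF CAUSAL SETS}
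\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the entanglement entropy of a free massless scalar field on a sprinkled causal set follows a spacetime-volume law, a behaviour discovered numerically by Sorkin and Yazdi. In a two-dimensional causal diamond, the entropy of any proper subregion, divided by the number of elements, converges to a finite and strictly positive constant. The proof rests on an exact factorisation of the Pauli--Jordan matrix through two cyclic shifts, whose local limit is the free group on two generators. We also show that the spectrum of this matrix converges to the Cauchy law, and that a subdiamond of small relative volume $p$ carries entropy $\frac12\log\log(1/p)+O(1)$ per element. In four dimensions, for sufficiently small concentric subdiamonds, we prove the volume law up to a logarithmic factor in the upper bound, which rules out an area law.
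\end{abstract}

\noindent\textbf{\textit{MSC (2020)---}} 83C27, 81P42, 60B20, 06A07

{\small\tableofcontents}

\section{Introduction}

The entropy of a black hole is proportional to the area of its horizon, and it has long been suspected that some or all of it is entanglement entropy of quantum fields \cite{BKLS86,Sre93}. In the continuum, this entropy is infinite until an ultraviolet cutoff is imposed, after which it obeys an area law. Causal set theory, introduced by Bombelli, Lee, Meyer and Sorkin \cite{BLMS87}, replaces spacetime by a locally finite partial order, and so comes with a cutoff that does not single out a frame. It is therefore a natural place to ask whether the area law survives; we refer to \cite{Sur19} for an account of the theory.

The question has a precise formulation. A free scalar field on a finite causal set has a distinguished vacuum, the Sorkin--Johnston state \cite{Joh09,Sor11}, and Sorkin \cite{Sor14} expressed the entropy $S_U$ of its restriction to a subset $U$ through a generalised eigenvalue problem. If $U$ consists of the $n$ elements sprinkled into a fixed region, an area law would mean that $S_U$ is of order $\log n$ in two dimensions and of order $n^{1/2}$ in four.

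Sorkin and Yazdi \cite{SY18} computed $S_U$ for nested diamonds and found instead that it grows like $n$. This \emph{spacetime-volume law} has since been seen in higher dimensions, for other propagators and in de Sitter space \cite{BBLL18,SXY21}. It is attributed to the many small eigenvalues of the Pauli--Jordan matrix, and an area law reappears in simulations when these are discarded by hand. Much of the later literature studies this truncation and the modes it removes \cite{KMY22,MSX22,Yaz23,JY26}. To our knowledge, the volume law itself has remained a numerical observation, with no proof in any dimension.

The present work supplies a proof. Let $N$ points be sprinkled into a two-dimensional causal diamond, and let $U$ consist of those which fall in a region $O$ of relative volume $p\in(0,1)$. We show in Theorem~\ref{thm:2d} that
\begin{equation}\label{eq:intro1}
  \frac{S_U}{N}\longrightarrow s(O)\quad\text{in }L^1,\qquad\text{where } 0<s(O)<\infty .
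\end{equation}
The coefficient is not a fixed entropy per element. For a subdiamond similar to the ambient one, Theorem~\ref{thm:small} gives
\begin{equation}\label{eq:intro2}
  \frac{s(O)}{p}=\frac12\log\log\frac1p+O(1)\qquad\text{as }p\to0 .
\end{equation}
This slow growth is in line with \cite{SY18}, where the fitted entropy per element rises from $0.32$ to $0.46$ as $p$ goes from $1/4$ to $1/16$. Both formulas also hold for the entropy of coarse-graining, in which each element is kept with probability $p$. The data for that quantity were fitted by a parabola in \cite[Section~4]{SY18}, but \eqref{eq:intro2} shows that the limiting curve has infinite slope at $p=0$.

In four dimensions, consider concentric diamonds of radii $\ell<L$, containing $n$ and $N$ elements. Given $\eta>0$, we show in Theorem~\ref{thm:4d} that if the fixed ratio $L/\ell$ is large enough, then at all sufficiently high densities
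\begin{equation}\label{eq:intro3}
  c_\eta\, n\log\frac L\ell\;\le\; S_U\;\le\;\frac n2\,(1+\log N)
\end{equation}
with probability at least $1-\eta$. This determines the growth exponent, but it is weaker than \eqref{eq:intro1}: we do not remove the factor $\log N$, nor treat ratios close to one. We do not study massive fields or the truncated entropy.

The mechanism behind \eqref{eq:intro1} is algebraic. Let $T$ and $T'$ be the signed cyclic shifts which send each element to its successor in the two null coordinates. The Pauli--Jordan matrix is then a multiple of
\[
  (1-T)^{-1}(1-TT')(1-T')^{-1}.
\]
This controls its large and small eigenvalues for \emph{every} two-dimensional order. Around a typical sprinkled element, $T$ and $T'$ generate a free group, and every step renews one of the two null coordinates. Thus the vacuum correlates a typical element of $U$ with elements that are macroscopically far away, and a positive share of these lie outside $U$.

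Several ingredients have precedents. After one null coordinate is reversed, our matrix is the antisymmetric matrix attached to a permutation in the theory of interval exchanges, whose kernel is classically described by the cycles of an auxiliary permutation \cite{Vee82}. The rank of the Pauli--Jordan matrix is discussed in \cite[Section~4.10]{Joh10}. We use local convergence in the sense of \cite{BS01}, and the asymptotic freeness of random permutations goes back to \cite{Nic93}. The upper bound in \eqref{eq:intro3} uses integrality in the manner of \cite{Luc94}.

Section~\ref{sec:prelim} reduces the entropy to a problem of counting eigenvalues. We prove \eqref{eq:intro1} and \eqref{eq:intro2} in Section~\ref{sec:2d}, and \eqref{eq:intro3} in Section~\ref{sec:4d}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sprinklings and propagators}

All causal sets $(X,\prec)$ in this paper are finite, and $N=|X|$. A pair $x\prec y$ is a \emph{link} if no element lies strictly between $x$ and $y$. The \emph{causal matrix} $\mathsf C$ and the \emph{link matrix} $\mathsf L$ are the indicator matrices of the relations and of the links.

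A \emph{sprinkling} of density $\rho$ is a Poisson process of intensity $\rho$ in a region of Minkowski space, with the induced order. We shall use the Mecke formula \cite[Theorem~4.4]{LP17}: for measurable $f\ge0$,
\[
  \E\sum_{x_1,\dots,x_k\in X\text{ distinct}} f(x_1,\dots,x_k;X)
  =\rho^k\int \E f\bigl(x_1,\dots,x_k;X\cup\{x_1,\dots,x_k\}\bigr)\diff x_1\cdots\mathrm dx_k .
\]

The massless retarded propagator is a constant multiple of $\mathsf C$ in two dimensions and of $\mathsf L$ in four \cite{Joh08}. The entropy will not depend on the constant, so we take as \emph{Pauli--Jordan matrix} the integer matrix
\[
  \Delta=\mathsf C-\mathsf C^{\mathsf T}\quad\text{in two dimensions},\qquad
  \Delta=\mathsf L-\mathsf L^{\mathsf T}\quad\text{in four dimensions}.
\]

\subsection{The Sorkin--Johnston state and its entropy}

Set $H=i\Delta$ and $R=|H|$. Then $H$ is Hermitian and purely imaginary, $R$ is real, and $-R\le H\le R$. The two-point function of the Sorkin--Johnston state is the positive part $W=(R+H)/2$ of $H$.

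For $U\subseteq X$, we regard $\C^U$ as a subspace of $\C^X$, denote by $Q$ the orthogonal projection onto it, and write $B_U$ for the principal submatrix of $B$ indexed by $U$. We put
\[
  n=|U|,\qquad 2m=\rank H_U .
\]
Sorkin's entropy is $\sum\lambda\log|\lambda|$, summed over the generalised eigenvalues of
\begin{equation}\label{eq:sorkin}
  W_Uf=\lambda H_Uf,\qquad H_Uf\ne0 .
\end{equation}

When $H_U$ is singular, this prescription can be read in two ways. One may first compress both matrices to $E^+=\ran H_U$. Alternatively, one may take \eqref{eq:sorkin} literally, in which case $f$ is $R_U$-orthogonal to $\ker H_U$. Since $\ker R_U\subseteq\ker H_U$, the second reading amounts to compressing to
\[
  E^-=\{f\in\ran R_U:\langle k,R_Uf\rangle=0\text{ for all }k\in\ker H_U\}.
\]

Both spaces are complements of $\ker H_U$ and are stable under complex conjugation. On either of them, the form $R$ is positive definite and the form $H$ is non-degenerate. The eigenvalues of $H$ relative to $R$ are therefore $\pm\theta_1,\dots,\pm\theta_m$ with $0<\theta_j\le1$, and they correspond to $\lambda=(1\pm\theta_j^{-1})/2$.

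\begin{definition}
With $\theta_1,\dots,\theta_m$ computed on $E^\pm$, the \emph{entropy} of $U$ and its \emph{counting function} are
\[
  S^\pm_U=\sum_{j=1}^m h(\theta_j^{-1}),\qquad F^\pm(\theta)=\#\{j:\theta_j\le\theta\},\quad 0<\theta<1,
\]
where $h(\mu)=\frac{\mu+1}2\log\frac{\mu+1}2-\frac{\mu-1}2\log\frac{\mu-1}2$. A statement about $S_U$ or $F$ without a sign is asserted for both conventions.
\end{definition}

As $h(1)=0$ and $h'(\mu)=\artanh(1/\mu)$, we have
\begin{equation}\label{eq:layer}
  S_U=\int_0^1F(\theta)\,\omega(\theta)\diff\theta,\qquad \omega(\theta)=\frac{\artanh\theta}{\theta^2}.
\end{equation}
Here $\omega(\theta)\ge1/\theta$ and $\int_0^1(\omega(\theta)-1/\theta)\diff\theta=1-\log2$. In particular,
\begin{equation}\label{eq:basic}
  S_U\ge F(\theta)\log\frac1\theta\qquad\text{and}\qquad h(\mu)\le1+\log\mu .
\end{equation}

\subsection{Counting generalised eigenvalues}

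For a Hermitian form $B$, let $n_+(B)$ be the largest dimension of a subspace on which it is positive definite. A perturbation of rank $r$ changes $n_+$ by at most $r$. We say that $B\ge A$ \emph{off codimension $r$} if $\langle f,Bf\rangle\ge A\|f\|^2$ on a subspace of codimension at most $r$, and similarly for $B\le A$.

\begin{proposition}\label{prop:count}
For every $\theta\in(0,1)$,
\begin{equation}\label{eq:inertia}
  F^-(\theta)=m-n_+(H_U-\theta R_U),\qquad 0\le F^+(\theta)-F^-(\theta)\le\dim\ker H_U .
\end{equation}
Moreover, the following hold for $0<b<A$.
\begin{enumerate}
\item[(i)] If $R_U\ge A$ off codimension $r$, and $H_U$ has at most $r'$ eigenvalues larger than $b$, then $F(b/A)\ge m-r-r'$.
\item[(ii)] If $R_U\le A$ off codimension $r$, and $H_U$ has at most $r'$ eigenvalues in $(0,b]$, then $F(b/A)\le r+r'$.
\end{enumerate}
\end{proposition}

\begin{proof}
By definition, $m-F^\pm(\theta)=n_+\bigl((H-\theta R)|_{E^\pm}\bigr)$. The form $H_U-\theta R_U$ is block diagonal on $E^-\oplus\ker H_U$ and non-positive on the second summand, which gives the first identity. Restricting a form to $E^+$ lowers $n_+$ by at most $\dim\ker H_U$, which gives the two inequalities.

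Now let $\theta=b/A$. In (i), the form $H_U-\theta R_U$ is non-positive on a subspace of codimension at most $r+r'$, so that $F^+\ge F^-\ge m-r-r'$. In (ii), the eigenvectors of $H_U$ with eigenvalue larger than $b$ span a subspace of $E^+$ of dimension at least $m-r'$. The form $H-\theta R$ is positive definite on a subspace of it of dimension at least $m-r'-r$. Hence $F^-\le F^+\le r+r'$.
\end{proof}

\section{Entanglement entropy in two dimensions}\label{sec:2d}

In null coordinates, a causal diamond is the square $[0,1]^2$. It costs nothing to give each element an additional random mark. We therefore let $X$ consist of $N$ independent uniform points $(u,v,w)\in[0,1]^3$, with
\[
  x\prec y\quad\Longleftrightarrow\quad u(x)<u(y)\ \text{ and }\ v(x)<v(y).
\]
We fix a Borel set $O\subseteq[0,1]^3$ whose boundary has measure zero, and set $p=\vol(O)$ and $U=X\cap O$. Limits are taken as $N\to\infty$, and $o(N)$ denotes a quantity whose ratio to $N$ tends to zero in probability.

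\begin{example}\label{ex:regions}
If $I,I'\subseteq[0,1]$ are intervals of length $\sqrt p$, then $O=I\times I'\times[0,1]$ describes nested diamonds. The choice $O=[0,1]^2\times[0,p]$ describes coarse-graining by decimation.
\end{example}

\subsection{Factorisation of the Pauli--Jordan matrix}

Let $\sigma$ be the cyclic permutation of $X$ which sends each element to its successor in the order of the $u$-coordinate, and sends the last element to the first. Define an orthogonal matrix $T$ by $T_{x,\sigma(x)}=1$, except that this entry is $-1$ when $x$ is the last element; all other entries vanish. Define $\sigma'$ and $T'$ in the same way from the $v$-coordinate.

\begin{proposition}\label{prop:factor}
For any $N$ points with distinct $u$-coordinates and distinct $v$-coordinates,
\begin{equation}\label{eq:factor}
  H=\tfrac12\bigl(\varphi(T)+\varphi(T')\bigr)=i(1-T)^{-1}(1-TT')(1-T')^{-1},\qquad \varphi(z)=i\,\frac{1+z}{1-z}.
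\end{equation}
Consequently, for every $t>0$:
\begin{enumerate}
\item[(i)] $H$ has at most $3N/t$ eigenvalues of modulus larger than $t$;
\item[(ii)] $H$ has at most $2Nt$ eigenvalues in $(0,t]$;
\item[(iii)] $\dim\ker H$ is at most the number of cycles of $\sigma'\circ\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $A_{xy}=\sgn(u(y)-u(x))$ and $A'_{xy}=\sgn(v(y)-v(x))$, with zeros on the diagonal. The two signs agree on related pairs and cancel on unrelated ones, so $\Delta=(A+A')/2$. Listing the points by increasing $u$, one sees that $T^N=-1$ and $A=T+T^2+\dots+T^{N-1}$. Hence $(1-T)A=1+T$, that is, $iA=\varphi(T)$. The same holds for $A'$. The second equality in \eqref{eq:factor} follows from
\[
  (1+T)(1-T')+(1-T)(1+T')=2(1-TT').
\]

The eigenvalues of $\varphi(T)$ are $-\cot\frac{(2j-1)\pi}{2N}$ for $1\le j\le N$, and at most $4N/(\pi t)$ of them have modulus larger than $t$. The same is true of $\varphi(T')$. Thus $H$ is the sum of a matrix of norm at most $t$ and a matrix of rank at most $8N/(\pi t)\le 3N/t$, which proves (i).

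By \eqref{eq:factor}, the matrices $H$ and $1-TT'$ have the same rank. Since $\|1-T\|\le2$ and $\|1-T'\|\le2$, the $j$th singular value of $1-TT'$ is at most four times that of $H$. Now $TT'$ is a signed permutation matrix with underlying permutation $\sigma'\circ\sigma$. A cycle of length $c$ contributes $c$ distinct eigenvalues of the form $z=e^{i\pi k/c}$ with $k\in\mathbb Z$ and $|k|\le c$. At most one of them equals $1$, which proves (iii).

Since $|1-z|\ge2|k|/c$, at most $4ct$ of these eigenvalues satisfy $0<|1-z|\le4t$. Summing over the cycles, $H$ has at most $4Nt$ singular values in $(0,t]$. Its spectrum is symmetric about zero, and (ii) follows.
\end{proof}

The matrix $H_U$ is the matrix associated with the point set $U$. Proposition~\ref{prop:factor} therefore applies to it as well, with $n$ in place of $N$. Taking $A=\theta^{-1/2}$ and $b=\theta^{1/2}$ in Proposition~\ref{prop:count}(ii), we obtain the deterministic bound
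\begin{equation}\label{eq:dominate}
  F(\theta)\le5N\sqrt\theta,\qquad 0<\theta<1 .
\end{equation}

\subsection{The local limit}

Let $\Gamma$ be the free group on $\alpha$ and $\beta$, with identity $e$. It acts on $X$ on the right by $x\cdot\alpha=\sigma(x)$ and $x\cdot\beta=\sigma'(x)$. We write $g\mapsto T_g$ for the representation with $T_\alpha=T$ and $T_\beta=T'$. The only non-zero entry in row $x$ of $T_g$ is $\pm1$, in column $x\cdot g$.

To describe the limit, attach independent uniform variables on $[0,1]$ to the cosets $g\langle\alpha\rangle$, to the cosets $g\langle\beta\rangle$ and to the elements $g$. Call them $u$, $v$ and $w$ respectively, and set
\[
  \chi(g)=\mathbf 1_O\bigl(u(g\langle\alpha\rangle),\,v(g\langle\beta\rangle),\,w(g)\bigr).
\]

\begin{proposition}\label{prop:local}
Let $x$ be a uniformly chosen element of $X$, and let $\Gamma_k$ be the ball of radius $k$ in $\Gamma$. With probability tending to one, the map $g\mapsto x\cdot g$ is injective on $\Gamma_k$ and $(T_g)_{x,x\cdot g}=1$ for all $g\in\Gamma_k$. Moreover, $(\mathbf 1_U(x\cdot g))_{g\in\Gamma_k}$ converges in law to $(\chi(g))_{g\in\Gamma_k}$.
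\end{proposition}

\begin{proof}
The bijection $\pi$ between $u$-ranks and $v$-ranks is a uniform permutation. It is independent of the ordered values of $u$ and $v$, and of the marks. We reveal the points $x\cdot g$, $g\in\Gamma_k$, one at a time, starting from the two ranks of $x$. A step $\alpha^{\pm1}$ changes the $u$-rank by one, and the $v$-rank of the new point is then uniform among those not yet used. A step $\beta^{\pm1}$ does the same with the roles exchanged.

In this way one fresh rank is drawn for each coset of $\langle\alpha\rangle$ or $\langle\beta\rangle$ meeting $\Gamma_k$. Only boundedly many draws are made. Hence, outside an event of probability $O_k(1/N)$, they can be coupled to equal independent uniform ranks, with any two ranks for the same coordinate more than $2k$ apart, and all of them more than $2k$ away from $1$ and $N$. This gives the first assertion.

The $j$th smallest value of $u$, or of $v$, is $j/N+o(1)$ in probability, uniformly in $j$. The points $x\cdot g$ therefore converge jointly in law to $(u(g\langle\alpha\rangle),v(g\langle\beta\rangle),w(g))$. As $\partial O$ has measure zero, the indicators converge too.
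\end{proof}

\begin{proposition}\label{prop:kernel}
We have $\dim\ker H_U=o(N)$ and $\dim\ker H=o(N)$.
\end{proposition}

\begin{proof}
The second claim is the case $O=[0,1]^3$ of the first. The cyclic successor maps of $U$ are the first-return maps of $\sigma$ and $\sigma'$ to $U$; denote their composition by $\tau$.

In the limit model, conditionally on $u(g\langle\alpha\rangle)$, the variables $\chi(g\alpha^j)$, $j\in\mathbb Z$, are independent and identically distributed. Almost surely, therefore, $\chi(g)=1$ implies $\chi(g\alpha^j)=1$ for some $j\ge1$, and the same holds for $\beta$. Thus all successive return times are almost surely finite.

Now $\tau^j(x)=x\cdot g$ for a non-empty word $g$ in positive powers of $\alpha$ and $\beta$, and such a word is not $e$. By Proposition~\ref{prop:local}, for each fixed $k$ only $o(N)$ elements of $U$ lie on cycles of $\tau$ of length at most $k$. There are at most $N/k$ longer cycles. We conclude by Proposition~\ref{prop:factor}(iii).
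\end{proof}

Combining Propositions~\ref{prop:factor} and~\ref{prop:kernel}, we find that for each fixed $M\ge1$ the number $r_M$ of eigenvalues of $H$ with modulus outside $[1/M,M]$ satisfies
\begin{equation}\label{eq:rM}
  r_M\le 7N/M+o(N).
\end{equation}

We next pass from words to functions of $H$. A \emph{polynomial} will mean a non-commutative polynomial in $T^{\pm1}$, $T'^{\pm1}$ and $Q$, with coefficients independent of $N$. We write $\|B\|_2^2=N^{-1}\tr B^*B$.

\begin{definition}
A sequence $B=(B_N)$ of random matrices is \emph{local} if its operator norms are bounded by a constant and if, for every $\varepsilon>0$, some polynomial $P$ satisfies $\limsup_N\E\|B-P\|_2^2\le\varepsilon$.
\end{definition}

\begin{proposition}\label{prop:algebra}
\begin{enumerate}
\item[(i)] Local sequences form a $*$-algebra, which is stable under continuous functions of Hermitian elements. If $B$ is local, then $N^{-1}\tr B$ converges in probability to a constant. In particular, if $B$ is also Hermitian, its empirical spectral distribution converges weakly in probability to a deterministic measure.
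\item[(ii)] Let $f$ be bounded on $\R$ and continuous on $\R\setminus\{0\}$. Then $B=f(H)$ is local. The coefficients $c_g=\lim N^{-1}\E\tr(BT_g^*)$ are invariant under the automorphism of $\Gamma$ exchanging $\alpha$ and $\beta$. In probability, $N^{-1}\tr(QB)\to p\,c_e$, $\|B\|_2^2\to\sum_g|c_g|^2$, and
\begin{align*}
  \|QBQ\|_2^2&\to\sum_g|c_g|^2\,\Prob\bigl(\chi(e)=1,\ \chi(g)=1\bigr),\\
  \|QB(1-Q)\|_2^2&\to\sum_g|c_g|^2\,\Prob\bigl(\chi(e)=1,\ \chi(g)=0\bigr).
\end{align*}
\end{enumerate}
\end{proposition}

\begin{proof}
For products, use $\|BB'-PP'\|_2\le\|B-P\|_2\|B'\|+\|P\|\|B'-P'\|_2$, choosing $P$ before $P'$. Continuous functions are handled by Weierstrass approximation. If $P$ is a polynomial, then $N^{-1}\E\tr P$ converges by Proposition~\ref{prop:local}. Resampling one point changes $T$, $T'$ and $Q$ by matrices of bounded rank, and hence changes $\tr P$ by $O(1)$. By the Efron--Stein inequality, $N^{-1}\tr P$ has variance $O(1/N)$. Statement (i) follows by approximation.

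For (ii), we work with the sequences that can be approximated by polynomials not involving $Q$. This class has the same closure properties, and it is also closed under bounded approximation in the sense of the definition. Let $\varphi_M$ be a real continuous function on the unit circle which agrees with $\varphi$ wherever $|\varphi|\le M$, and put
\[
  H^{(M)}=\tfrac12\bigl(\varphi_M(T)+\varphi_M(T')\bigr).
\]
Then $H^{(M)}$ belongs to the class, and $\rank(H-H^{(M)})\le3N/M$. The matrix $(H-i)^{-1}-(H^{(M)}-i)^{-1}$ satisfies the same rank bound and has norm at most $2$. So $(H-i)^{-1}$ belongs to the class. By the Stone--Weierstrass theorem, so does $f(H)$ for every $f\in C_0(\R)$. A general $f$ agrees on $\{1/M\le|t|\le M\}$ with a function in $C_0(\R)$ of no larger supremum norm, and \eqref{eq:rM} shows that $f(H)$ belongs to the class.

For a finite sum $B=\sum c_gT_g$, Proposition~\ref{prop:local} shows that in all but $o(N)$ rows $x$, the entries are the numbers $c_g$, placed in the distinct columns $x\cdot g$. The four limits follow in this case. In particular, the coefficients of polynomials approximating $f(H)$ converge in $\ell^2(\Gamma)$, and the four limits pass to $f(H)$. Finally, exchanging $u$ and $v$ preserves $H$ and the law of $X$, while it exchanges $T$ and $T'$. This gives the invariance of the coefficients.
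\end{proof}

\begin{proposition}\label{prop:cauchy}
The empirical spectral distribution of $H$ converges weakly in probability to the Cauchy law $\mathrm dt/(\pi(1+t^2))$.
\end{proposition}

\begin{proof}
We use two facts from \cite{BV93}: free additive convolution $\boxplus$ is weakly continuous on probability measures, and the free convolution of the Cauchy law with itself is its dilation by $2$.

By Propositions~\ref{prop:local} and~\ref{prop:algebra}, $N^{-1}\tr T_g\to0$ for all $g\ne e$. In other words, $T$ and $T'$ converge to free Haar unitaries. The spectral distribution of $2H^{(M)}$ thus converges to $\nu_M\boxplus\nu_M$, where $\nu_M$ is the image under $\varphi_M$ of the uniform measure on the circle. As $M\to\infty$, $\nu_M$ tends to the Cauchy law. The spectral distribution functions of $H$ and $H^{(M)}$ differ by at most $3/M$, which completes the proof.
\end{proof}

\subsection{Asymptotics of the entropy}

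From now on $0<p<1$. Let $J=\sgn(H)$, with the convention $\sgn0=1$, so that $J^2=1$. For $M\ge1$, set
\[
  \tilde R=\min\{\max\{R,1/M\},M\},\qquad \tilde H=J\tilde R,\qquad
  K=\tilde R_U^{-1/2}\tilde H_U\tilde R_U^{-1/2},
\]
where the first matrix is defined by functional calculus. The matrices $\pm H-\theta R$ and $\pm\tilde H-\theta\tilde R$ differ by rank at most $r_M$. By Sylvester's law of inertia,
\begin{equation}\label{eq:regularise}
  \bigl|\,n_+(\pm H_U-\theta R_U)-n_+(\pm K-\theta)\,\bigr|\le r_M .
\end{equation}

\begin{proposition}\label{prop:limit}
For all but countably many $\theta\in(0,1)$, the ratio $F(\theta)/N$ converges in probability to a constant $\Phi(\theta)\in[0,p/2]$, which is the same for both conventions.
\end{proposition}

\begin{proof}
Extended by zero to $\C^X$, the matrix $K$ equals $D^{-1/2}Q\tilde HQD^{-1/2}$, where $D=Q\tilde RQ+1-Q$ has spectrum in $[1/M,M]$. By Proposition~\ref{prop:algebra} it is local, so its spectral distribution converges to a deterministic measure $\kappa_M$.

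Suppose that $\theta$ is not an atom of $\kappa_M$ for any integer $M$. By \eqref{eq:rM} and \eqref{eq:regularise}, for every such $M$,
\[
  \bigl|N^{-1}n_+(H_U-\theta R_U)-\kappa_M((\theta,\infty))\bigr|\le7/M+o(1).
\]
It follows that $N^{-1}n_+(H_U-\theta R_U)$ converges in probability to a constant. By Proposition~\ref{prop:kernel}, $m=pN/2+o(N)$, and the claim follows from \eqref{eq:inertia}.
\end{proof}

It remains to see that $\Phi$ does not vanish identically. We first show that $J$ moves a definite part of $\C^U$ out of $\C^U$.

\begin{proposition}\label{prop:leak}
The limit of $\|QJ(1-Q)\|_2^2$ is at least $p(1-p)/2$.
\end{proposition}

\begin{proof}
Let $c_g$ be the coefficients of $J$. We have $\sum|c_g|^2=1$. Also $c_e=0$, because $\tr J=\dim\ker H=o(N)$. Moreover,
\[
  \Prob\bigl(\chi(e)=1,\ \chi(g)=0\bigr)=p(1-p)-\mathrm{Cov}(\chi(e),\chi(g)).
\]
If $g\notin\langle\alpha\rangle\cup\langle\beta\rangle$, then $\chi(e)$ and $\chi(g)$ depend on disjoint sets of variables, and the covariance vanishes. For $j\ne0$, the covariances at $g=\alpha^j$ and $g=\beta^j$ are the variances of $\E[\mathbf 1_O\mid u]$ and $\E[\mathbf 1_O\mid v]$ on the cube. These are the squared norms of the projections of $\mathbf 1_O-p$ onto two orthogonal subspaces, so their sum is at most $p(1-p)$. Since $c_{\alpha^j}=c_{\beta^j}$, we obtain
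\[
  \sum_g|c_g|^2\,\mathrm{Cov}(\chi(e),\chi(g))\le p(1-p)/2,
\]
and Proposition~\ref{prop:algebra}(ii) gives the result.
\end{proof}

\begin{proposition}\label{prop:positive}
Let $\gamma=p(1-p)/4$. There is $\theta_0\in(0,1)$, depending only on $p$, such that $F(\theta_0)\ge\gamma N/4-o(N)$.
\end{proposition}

\begin{proof}
The matrix $QJ(1-Q)JQ$ has spectrum in $[0,1]$ and trace at least $2\gamma N-o(N)$. It therefore has at least $\gamma N-o(N)$ eigenvalues which are at least $\gamma$. On the span $Z\subseteq\C^U$ of the corresponding eigenvectors,
\[
  \|(1-Q)Jf\|^2\ge\gamma\|f\|^2 .
\]

The map $V=\tilde R^{1/2}\tilde R_U^{-1/2}:\C^U\to\C^X$ is an isometry with range $\tilde R^{1/2}\C^U$, and $K=V^*JV$. Let $f\in Z$ and $\xi=\tilde R_U^{1/2}f$. Since $J$ is unitary and commutes with $\tilde R$,
\begin{align*}
  \|\xi\|^2-\|K\xi\|^2&=\mathrm{dist}(JV\xi,\ran V)^2
  =\min_{f'\in\C^U}\|\tilde R^{1/2}(Jf-f')\|^2\\
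  &\ge M^{-1}\|(1-Q)Jf\|^2\ge\gamma M^{-2}\|\xi\|^2 .
\end{align*}
By the min--max principle, $K$ has at least $\dim Z$ eigenvalues in $[-\theta_0,\theta_0]$, where $\theta_0=(1-\gamma M^{-2})^{1/2}$.

Complex conjugation shows that $n_+(H_U-\theta_0R_U)=n_+(-H_U-\theta_0R_U)$. Adding the two cases of \eqref{eq:regularise}, we get
\[
  2n_+(H_U-\theta_0R_U)\le n-\dim Z+2r_M .
\]
As $2m=n-o(N)$, it follows from \eqref{eq:inertia} and \eqref{eq:rM} that $2F(\theta_0)\ge(\gamma-14/M)N-o(N)$. It suffices to take $M=28/\gamma$.
\end{proof}

We can now prove \eqref{eq:intro1}.

\begin{theorem}[Volume law in two dimensions]\label{thm:2d}
Let $O\subseteq[0,1]^3$ be a Borel set with boundary of measure zero and volume $p\in(0,1)$. Then, as $N\to\infty$,
\[
  \frac{S_U}N\longrightarrow s(O)=\int_0^1\Phi(\theta)\,\frac{\artanh\theta}{\theta^2}\diff\theta\qquad\text{in }L^1,
\]
and $0<s(O)<\infty$.
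\end{theorem}

\begin{proof}
By \eqref{eq:dominate}, $F(\theta)\omega(\theta)/N$ is bounded by the integrable function $5\sqrt\theta\,\omega(\theta)$. Convergence in $L^1$ and the finiteness of $s(O)$ follow from \eqref{eq:layer}, Proposition~\ref{prop:limit} and dominated convergence. By \eqref{eq:basic} and Proposition~\ref{prop:positive}, $s(O)\ge\frac\gamma4\log(1/\theta_0)>0$.
\end{proof}

\begin{remark}
For a Poisson sprinkling of density $\rho$ into a diamond of unit volume, conditioning on $N$ gives $S_U/\rho\to s(O)$ in $L^1$ as $\rho\to\infty$. The bound $S_U\le CN$, which follows from \eqref{eq:dominate}, holds for every subset of every two-dimensional order.
\end{remark}

\subsection{Small regions}

The hypothesis of the next theorem is satisfied by both families in Example~\ref{ex:regions}.

\begin{theorem}\label{thm:small}
In the setting of Theorem~\ref{thm:2d}, suppose that every section of $O$ by a plane $u=\mathrm{const}$ or $v=\mathrm{const}$ has area at most $\sqrt p$. There are universal constants $C$ and $p_0>0$ such that, if $p\le p_0$,
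\[
  \Bigl|\frac{s(O)}p-\frac12\log\log\frac1p\Bigr|\le C .
\]
\end{theorem}

\begin{proof}
Put $\Lambda=\log(1/p)$, which we may assume to be large. For $M\ge1$, let $B=\min\{R,M\}$, with coefficients $c_g$. By Proposition~\ref{prop:cauchy},
\begin{equation}\label{eq:ce}
  c_e=\int_0^M\frac2\pi\arctan\frac1t\diff t=\frac2\pi\log M+O(1),\qquad c_e\le1+\log M .
\end{equation}

For the upper bound, let $y\ge1$ and $M=y/p$. The matrix $R-B$ has rank at most $3pN/y$. The positive matrix $B_U$ has trace $pc_eN+o(N)$, and $c_e\le\Lambda(2+\log y)$. Hence $R_U\le y\Lambda$ off codimension $pN(5+\log y)/y+o(N)$. Also, $H_U$ has at most $2n/y$ eigenvalues in $(0,1/y]$. Proposition~\ref{prop:count}(ii) yields, for almost every $y\ge1$,
\[
  \Phi\Bigl(\frac1{y^2\Lambda}\Bigr)\le p\,\frac{7+\log y}y .
\]
The interval $(0,1/\Lambda)$ thus contributes $O(p)$ to $s(O)$. Since $\Phi\le p/2$, the remaining interval contributes at most $\frac p2\log\Lambda+O(p)$.

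For the lower bound, take $M=p^{-1/4}$, so that $c_e\ge\Lambda/7$ by \eqref{eq:ce}. The assumption on the sections gives $\Prob(\chi(e)=\chi(g)=1)\le p^{3/2}$ for all $g\ne e$. Applying Proposition~\ref{prop:algebra}(ii) to $B-c_e$, we find
\[
  \lim\|Q(B-c_e)Q\|_2^2\le p^{3/2}\sum_g|c_g|^2\le p^{3/2}M^2=p .
\]
As $R\ge B$, it follows that $R_U\ge\Lambda/14$ off codimension $196pN/\Lambda^2+o(N)$. Moreover, $H_U$ has at most $42n/(\theta\Lambda)$ eigenvalues larger than $\theta\Lambda/14$. By Proposition~\ref{prop:count}(i), for almost every $\theta$,
\[
  \Phi(\theta)\ge p\Bigl(\frac12-\frac{196}{\Lambda^2}-\frac{42}{\theta\Lambda}\Bigr).
\]
Integrating against $\mathrm d\theta/\theta$ over $(1/\Lambda,1)$ gives $s(O)\ge\frac p2\log\Lambda-O(p)$.
\end{proof}

\section{Entanglement entropy in four dimensions}\label{sec:4d}

No analogue of \eqref{eq:factor} is available to us in four dimensions, and we work with second and fourth moments instead. They will show that $R_U$, which sees all the links leaving $U$, is much larger than $H_U$, which sees only the links inside $U$.

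Let $D_L=\{(t,\mathbf x)\in\R\times\R^3:|t|+|\mathbf x|\le L\}$. By scaling, we may assume that the inner diamond is $D_1$. Let $X$ be a sprinkling of density $\rho\ge1$ into $D_L$, with $L\ge1$, and set
\[
  U=X\cap D_1,\qquad d=L^2\sqrt\rho .
\]
Since $D_1$ is causally convex, $H_U$ is the matrix associated with the sprinkling of $D_1$. The letters $c$ and $C$ denote positive universal constants.

\subsection{Estimates on the link graph}

Two elements are \emph{neighbours} if they form a link in either order. We write $\deg x$ for the number of neighbours of $x$, and $\mathrm{cn}(x,y)$ for the number of common neighbours of $x$ and $y$. Then
\[
  (H^2)_{xx}=\deg x,\qquad |(H^2)_{xy}|\le\mathrm{cn}(x,y).
\]
If $x$ and $y$ are causally related, with time difference $t$ and spatial distance $r$, then the causal diamond between them has volume $V(x,y)=\pi(t^2-r^2)^2/24$.

\begin{proposition}\label{prop:moments}
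We have
\[
  \E\tr(H^4)_U\le C\rho d^2\qquad\text{and}\qquad
  \E\sum_{x\ne y\in U}|(H^2)_{xy}|^2\le C\rho d^2L^{-2}.
\]
\end{proposition}

\begin{proof}
Let $k(x,y)=e^{-\rho V(x,y)/4}$ if $x$ and $y$ are causally related, and $k(x,y)=0$ otherwise. The union of at most four diamonds has volume at least a quarter of the sum of their volumes. Hence, when given points are added to $X$, the probability that up to four prescribed pairs of them are all links is at most the product of the corresponding values of $k$.

Regard $k$ as a function of $t$ and $r$. The substitution $s=t^2-r^2$ gives, for every $t$,
\begin{equation}\label{eq:radial}
  \int_0^\infty r\,k(t,r)\diff r\le\frac12\int_0^\infty e^{-\pi\rho s^2/96}\diff s\le C\rho^{-1/2}.
\end{equation}
Both $|t|$ and $r$ are at most $2L$ in $D_L$, so
\[
  \rho\int_{D_L}k(x,z)\diff z\le Cd .
\]

Next, fix $x,y\in D_L$ at spatial distance $r>0$. At a fixed time, parametrise $\mathbf z$ by $r_1=|\mathbf z-\mathbf x|$, $r_2=|\mathbf z-\mathbf y|$ and the angle around the axis through $\mathbf x$ and $\mathbf y$. After integration over the angle, the volume element is $2\pi r^{-1}r_1r_2\diff r_1\diff r_2$. Using \eqref{eq:radial} twice and then integrating over time, we obtain
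\[
  \rho\int_{D_L}k(x,z)k(z,y)\diff z\le\frac{CL}r .
\]

By the Mecke formula, for points $x$, or $x$ and $y$, added to the process,
\[
  \E(\deg x)^2\le Cd^2,\qquad \E\,\mathrm{cn}(x,y)^2\le C\Bigl(\frac Lr+\frac{L^2}{r^2}\Bigr).
\]
For $x\in D_1$, the integral of $L/r+L^2/r^2$ with respect to $y$ is at most $CL^4$ over $D_L$, and at most $CL^2$ over $D_1$. Since $\tr(H^4)_U=\sum_{x\in U}\sum_{y\in X}|(H^2)_{xy}|^2$ and $d^2=\rho L^4$, another application of the Mecke formula proves both bounds.
\end{proof}

\begin{proposition}\label{prop:degree}
There is a universal $c_0>0$ such that, for each fixed $L\ge1$, the expected number of $x\in X\cap D_{L/2}$ with $\deg x<c_0d$ is $o(\rho)$ as $\rho\to\infty$.
\end{proposition}

\begin{proof}
Add a point $x\in D_{L/2}$ to the process. Let $A_x\subseteq D_L$ be the set of points $y$ such that $y-x$ has time component $t\in[L/8,L/4]$ and spatial length $r$ with $0\le t^2-r^2\le\rho^{-1/2}$. Let $Z$ be the number of neighbours of $x$ in $A_x$; its law does not depend on $x$. On $A_x$ we have $\rho V(x,y)\le\pi/24$, and $\vol(A_x)\ge cL^2\rho^{-1/2}$ for large $\rho$. Thus $\E Z\ge cd$. By Chebyshev's inequality and the Mecke formula, it suffices to prove that $\E Z(Z-1)\le(1+o(1))(\E Z)^2$.

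Let $V_\cap$ be the volume common to the diamonds from $x$ to $y$ and from $x$ to $y'$. Then
\[
  \E Z(Z-1)\le\rho^2\int_{A_x}\int_{A_x}e^{-\rho V(x,y)}e^{-\rho V(x,y')}e^{\rho V_\cap}\diff y\diff y' .
\]
Fix $\varepsilon\in(0,1)$, and call a pair $(y,y')$ close if the spatial directions of $y-x$ and $y'-x$ make an angle less than $\varepsilon$. By rotational symmetry, and because $e^{\rho V_\cap}\le2$, close pairs contribute at most $2\varepsilon^2(\E Z)^2$.

For the other pairs, place the origin at $x$ and write $y\cdot z=y^0z^0-\mathbf y\cdot\mathbf z$. This product is non-negative on future-directed causal vectors. If $z$ lies in both diamonds, then $y\cdot z\le y\cdot y\le\rho^{-1/2}$, and likewise for $y'$. So $q=y+y'$ satisfies
\[
  q\cdot z\le2\rho^{-1/2},\qquad q\cdot q\ge2\,y\cdot y'\ge2(L/8)^2(1-\cos\varepsilon).
\]
In the rest frame of $q$, this confines $z$ to a truncated light cone of height $O_\varepsilon(\rho^{-1/2})$. Hence $\rho V_\cap=O_\varepsilon(\rho^{-1})$, and these pairs contribute at most $(1+o(1))(\E Z)^2$. Since $\varepsilon$ is arbitrary, the proof is complete.
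\end{proof}

\subsection{Bounds on the entropy}

With these estimates in hand, we prove \eqref{eq:intro3}.

\begin{theorem}[Volume law in four dimensions]\label{thm:4d}
Let $X$ be a sprinkling of density $\rho$ into $D_L$, and let $U=X\cap D_\ell$, with $\ell<L$. Whenever $X$ is non-empty,
\[
  S_U\le\frac n2(1+\log N).
\]
For every $\eta\in(0,1)$, there are $c_\eta>0$ and $L_\eta$ such that, if $L/\ell\ge L_\eta$, then
\[
  \liminf_{\rho\to\infty}\ \Prob\Bigl(S_U\ge c_\eta\,n\log\frac L\ell\Bigr)\ge1-\eta .
\]
\end{theorem}

\begin{proof}
Since $S_U^-\le S_U^+$ by \eqref{eq:inertia} and \eqref{eq:layer}, it is enough to prove the upper bound on $E^+$. In an orthonormal basis of this space,
\[
  \prod_{j=1}^m\theta_j^{-2}=\frac{\det(R|_{E^+})}{|\det(H|_{E^+})|}.
\]
The numerator is at most $\|H\|^{2m}\le N^{2m}$. The denominator is the modulus of a non-zero coefficient of the characteristic polynomial of the integer matrix $\Delta_U$, so it is at least $1$. By \eqref{eq:basic}, $S_U^+\le m(1+\log N)$.

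For the lower bound, take $\ell=1$ and $L\ge2$. We apply Proposition~\ref{prop:moments} to both $D_L$ and $D_1$. By Markov's inequality, there is a constant $K$ depending only on $\eta$ such that, with probability at least $1-\eta$,
\begin{equation}\label{eq:markov}
  \tr(H_U)^4\le K\rho^2,\qquad \tr(H^4)_U\le K\rho d^2,\qquad
  \sum_{x\ne y\in U}|(H^2)_{xy}|^2\le\frac{K\rho d^2}{L^2}.
\end{equation}
We also apply Proposition~\ref{prop:degree} to both diamonds. With probability tending to one, $\tr(H_U)^2\ge c_1\rho^{3/2}$ for a universal $c_1>0$, all but $o(\rho)$ elements of $U$ have degree at least $c_0d$ in $X$, and $n\le3\rho$. We work on the intersection of these events, and set $\delta=c_1^2/(10K)$.

First consider $H_U$. By the Cauchy--Schwarz inequality,
\[
  2m\ge\frac{(\tr(H_U)^2)^2}{\tr(H_U)^4}\ge10\delta\rho .
\]
Moreover, by the first bound in \eqref{eq:markov}, $H_U$ has at most $\delta\rho$ eigenvalues larger than $b=(K/\delta)^{1/4}\rho^{1/4}$.

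Next consider $R_U$. For large $\rho$, the diagonal part of $(H^2)_U$ is at least $c_0d$ off codimension $\delta\rho$. By the third bound in \eqref{eq:markov}, its off-diagonal part has at most $4K\rho/(c_0L)^2$ eigenvalues of modulus larger than $c_0d/2$. This number is at most $\delta\rho$ once $L$ is large in terms of $\eta$. By the second bound, $(H^4)_U\le Kd^2/\delta$ off codimension $\delta\rho$. There is therefore a subspace of $\C^U$ of codimension at most $3\delta\rho$ whose unit vectors $f$ satisfy
\[
  \langle f,H^2f\rangle\ge c_0d/2,\qquad \langle f,H^4f\rangle\le Kd^2/\delta .
\]
H\"older's inequality for the spectral measure of $H$ in the vector $f$ gives
\[
  \langle f,Rf\rangle\ge\frac{\langle f,H^2f\rangle^{3/2}}{\langle f,H^4f\rangle^{1/2}}
  \ge\Bigl(\frac{c_0}2\Bigr)^{3/2}\Bigl(\frac\delta K\Bigr)^{1/2}L\rho^{1/4}=:A .
\]

We have $b/A=K'/L$, where $K'$ depends only on $\eta$. If $L\ge K'^2$, then $b/A\le L^{-1/2}$, and Proposition~\ref{prop:count}(i) yields $F(b/A)\ge m-4\delta\rho\ge\delta\rho$. Finally, by \eqref{eq:basic},
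\[
  S_U\ge\frac{\delta\rho}2\log L\ge\frac\delta6\,n\log L,
\]
as required.
\end{proof}

\begin{remark}
Taking $\eta=1/2$, we see that for every fixed ratio $L/\ell\ge L_{1/2}$, the mean entropy lies between constant multiples of $\rho$ and $\rho\log\rho$ as $\rho\to\infty$. An area law would give $\rho^{1/2}$.
\end{remark}

\end{document}
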